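\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{The Smallest Stochastically Incomplete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 39A12; Secondary 60J27, 31C20}
\keywords{Stochastic incompleteness, graphs, spherical symmetry, flows, entropy, volume growth, capacity}

\begin{abstract}
We carry Wojciechowski's series criterion for the stochastic incompleteness of spherically symmetric graphs over to graphs without symmetry. A graph has a stochastically incomplete subgraph if and only if it has a flow for which the analogue of the series converges, and every such graph dominates an incomplete spherically symmetric one. We use this to find exactly which bounds on the volume, boundary or capacity of balls in the graph distance force stochastic completeness. For the volume, the condition is $\sum r^2/V(r)=\infty$. We also show that $p$-parabolicity implies stochastic completeness precisely when $p<5$.
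\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of the Laplacian on an infinite graph describes a particle which leaves each vertex at a rate equal to its valence. If the valence is unbounded, the particle may make infinitely many jumps in a finite time, and the graph is then called \emph{stochastically incomplete}. The purpose of this article is to determine how small a graph with this property can be.

For geodesically complete manifolds the question is answered by the theorem of A.~Grigor'yan \cite{Gri86}: if the volume $V(r)$ of balls satisfies $\int^\infty r\,dr/\log V(r)=\infty$, then the manifold is stochastically complete. R.K.~Wojciechowski found that graphs behave differently. Let $V(r)$ be the number of vertices in the ball of radius $r$ and $E(r)$ the number of edges leaving it. He proved that a spherically symmetric graph is stochastically incomplete exactly when
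\begin{equation}\label{series}
\sum_{r=0}^\infty \frac{V(r)}{E(r)}<\infty
\end{equation}
and obtained incomplete graphs of polynomial growth, now known as anti-trees \cite[Theorem 4.8 and Example 4.11]{Woj11}. He also suggested that there should be a volume criterion, analogous to Grigor'yan's, valid for all graphs \cite[Section 5.1]{Woj11}.

M.~Keller, D.~Lenz and Wojciechowski extended \eqref{series} to weakly spherically symmetric weighted graphs and gave comparison theorems under curvature assumptions at every vertex \cite{KLW13}. Grigor'yan, X.~Huang and J.~Masamune showed that $V(r)\le cr^3$ implies stochastic completeness \cite[Theorem 1.4]{GHM12}. Much of the later work replaces the graph distance by an intrinsic metric. For such metrics Grigor'yan's criterion was proved by M.~Folz \cite{Fol14}; see also \cite{Hua14,HKS20}. Recently, Q.~Gu, L.~Hao, Huang and Y.~Sun replaced the volume in that criterion by the capacity \cite{GHHS26}, and Y.~Ding, Huang, S.~Liu and C.~Zhou extended this to regular Dirichlet forms \cite{DHLZ26}.

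Here we keep the graph distance and drop the symmetry. In Theorem \ref{flows} we attach to any flow a sum, which is \eqref{series} for the uniform flow on a spherically symmetric graph, and show that it is finite for some flow if and only if the graph has a stochastically incomplete subgraph. Our main result, Theorem \ref{main}, states that below every stochastically incomplete graph there is a spherically symmetric graph satisfying \eqref{series}: at every radius, its spheres, edge boundaries, inner and outer valences and capacities are no larger. Thus every criterion for completeness which consists of upper bounds on these quantities, and which is true for spherically symmetric graphs, is true for all graphs. In Theorem \ref{tests} we deduce that each of the conditions
\[
\sum_{r}\frac{r^2}{V(r)}=\infty,\qquad
\sum_{r}\Big(\frac{r}{\capa(B_r)}\Big)^{1/2}=\infty,\qquad
\sum_{r}\Big(r\sum_{j\ge r}\frac1{E(j)}\Big)^{1/2}=\infty
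\]
implies stochastic completeness, and that none of them can be weakened at all. No regularity of the growth is assumed. For instance, $\liminf V(r)/r^3<\infty$ suffices, and so does $E(r)\le cr^4$; neither statement follows from the criteria in intrinsic metrics (Section \ref{intrinsic}). Theorem \ref{spheres} describes all sequences which occur as the sphere sizes of an incomplete graph. Theorems \ref{ppar} and \ref{vpar} give sharp criteria which involve no distance.

The decomposition of a current into random paths is classical \cite[Chapter 3]{LP16}. Its use for stochastic completeness is due to \cite{GHHS26}, and so is the capacity estimate \eqref{capest} below. The main new step is to read off a symmetric graph from the entropies of the places where the random path leaves the balls.

\section{Stochastic Incompleteness}

In this section we fix the notation and recall the results that we use. All graphs are infinite, connected and locally finite, without loops or multiple edges. The same applies to subgraphs, which need not be induced. We write $x\in G$ if $x$ is a vertex of $G$ and $x\sim y$ if $x$ and $y$ are neighbors. The Laplacian is
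\[
\Delta f(x)=\sum_{y\sim x}\big(f(x)-f(y)\big),
\]
and $G$ is \emph{stochastically incomplete} if its minimal heat kernel satisfies $\sum_y p_t(x,y)<1$ for some $t>0$ and $x\in G$. We work with the following characterization; see \cite[Theorem 1]{KL12} or \cite[Theorem 3.3]{Woj21}.

\begin{thm}\label{equiv}
Fix $\lambda>0$. A graph is stochastically incomplete if and only if there is a bounded, non-negative, non-zero function $u$ with $(\Delta+\lambda)u=0$. The same is true with $(\Delta+\lambda)u\le0$ in place of the equation.
\end{thm}

\begin{rem}\label{glue}
If $G$ consists of finitely many graphs glued at a single vertex $z$, then $G$ is stochastically incomplete if and only if one of the pieces is. Indeed, let $u$ be a solution as above, on $G$ or on a piece. As $u$ cannot attain its supremum, $(u-u(z))_+$ is a non-zero subsolution. It vanishes at $z$, so it remains a subsolution when restricted to a piece or extended by zero.
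\end{rem}

Fix a vertex $x_0$. Let $S_r$ and $B_r$ be the sphere and the ball of radius $r$ about $x_0$ in the graph distance, and let $S(r)$ and $V(r)$ be their cardinalities. Let $E(r)$ be the number of edges between $S_r$ and $S_{r+1}$. For $x\in S_r$, let $m_\pm(x)$ be the number of neighbors of $x$ in $S_{r\pm1}$, and put $K_\pm(r)=\max_{x\in S_r}m_\pm(x)$. The \emph{capacity} $\capa(A)$ of a finite set $A$ is the infimum of
\[
Q(\varphi)=\sum_{\{x,y\}:\,x\sim y}\big(\varphi(x)-\varphi(y)\big)^2
\]
over finitely supported $\varphi\ge 0$ equal to $1$ on $A$. We put $C(r)=\capa(B_r)$. This sequence is non-decreasing, and it is either identically zero or everywhere positive. Testing with radial functions gives the Nash-Williams inequality
\begin{equation}\label{NW}
\frac1{C(r)}\ge\sum_{j\ge r}\frac1{E(j)};
\end{equation}
see \cite[Chapter 2]{LP16} for these facts.

\begin{defn}
The \emph{profile} of $G$ about $x_0$ consists of the five sequences $S$, $E$, $K_+$, $K_-$ and $C$.
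\end{defn}

The graph is \emph{spherically symmetric} if $m_\pm$ are constant on each sphere. We then denote their values by $k_\pm(r)$, so that $E(r)=k_+(r)S(r)$.

\begin{thm}[{\cite[Theorem 4.8]{Woj11}}]\label{woj}
A spherically symmetric graph is stochastically incomplete if and only if \eqref{series} holds.
\end{thm}

An \emph{anti-tree} is a graph whose edges are all the pairs of vertices in consecutive spheres, so that $E(r)=S(r)S(r+1)$. For any positive non-decreasing sequence $s$ we have
\begin{equation}\label{monotone}
\sum_{r=0}^\infty\frac{s(0)+\dots+s(r)}{s(r)s(r+1)}\le\sum_{r=1}^\infty\frac r{s(r)}.
\end{equation}
Hence an anti-tree with $S$ non-decreasing and $\sum r/S(r)<\infty$ is stochastically incomplete.

\section{Flows and Stochastically Incomplete Subgraphs}

A \emph{unit flow} from a vertex $o$ is a function $\theta\ge0$ on ordered pairs of vertices, vanishing unless they are neighbors, such that
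\[
\sum_{y}\big(\theta(x,y)-\theta(y,x)\big)=\one_o(x)\qquad\text{for all }x\in G.
\]
Let $g_\theta(x)$ be the supremum of $\sum_{i<n}\theta(y_i,y_{i+1})$ over all finite sequences $x=y_0,\dots,y_n$, $n\geq 0$, for which every term of this sum is positive, and put
\[
T(\theta)=\sum_{x\in G}g_\theta(x).
\]
Note that $T(\theta)<\infty$ if and only if there is a summable function $g\ge0$ with
\begin{equation}\label{descent}
\theta(x,y)\le\big(g(x)-g(y)\big)_+\qquad\text{for all }x\sim y.
\end{equation}
Indeed, $g_\theta$ satisfies \eqref{descent} when it is finite, and every $g\ge0$ satisfying \eqref{descent} is at least $g_\theta$.

On a spherically symmetric graph, the uniform flow sends $1/E(r)$ along each edge from $S_r$ to $S_{r+1}$. For this flow $g_\theta=\sum_{j\ge r}1/E(j)$ on $S_r$, so $T(\theta)$ is the series \eqref{series}. The following theorem may be compared with T.~Lyons' criterion, by which a graph is transient if and only if it has a square summable unit flow \cite{Lyo83}.

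\begin{thm}\label{flows}
The following are equivalent for a graph $G$:
\begin{enumerate}
\item[(1)] $G$ has a stochastically incomplete subgraph.
\item[(2)] There is a unit flow $\theta$ from some vertex with $T(\theta)<\infty$.
\item[(3)] There are a summable function $g\ge0$, a vertex $o$ and a random infinite path $o=X_0\sim X_1\sim\cdots$ such that \eqref{descent} holds for
\[
\theta(x,y)=\PP(X_n=x\text{ and }X_{n+1}=y\text{ for some }n).
\]
\end{enumerate}
\end{thm}

In (3), the sequence $g(X_n)$ is almost surely strictly decreasing, hence positive. In particular, the path visits no vertex twice.

\begin{proof}
$(1)\Rightarrow(3)$. Since $g$ may be extended by zero from a subgraph, we can assume that $G$ itself is incomplete. Take $u\ge0$ with $(\Delta+1)u=0$ and $\sup u=1$. Put $\psi=2(1-u)\ge0$ and $\Omega=\{\psi<1\}$, and fix $o\in\Omega$. On $\Omega$ we have $\Delta\psi=2u>1$.

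Let $\Omega_n\ni o$ be finite sets increasing to $\Omega$. Let $h_n$ solve $\Delta h_n=\one_o$ on $\Omega_n$ and vanish elsewhere. The maximum principle gives $0\le h_n\le h_{n+1}$. The function $\nu_n=\one_o-\Delta h_n$ is non-negative and vanishes on $\Omega_n$. As $h_n$ has finite support, $\sum h_n\Delta\psi=\sum\psi\Delta h_n$, and therefore
\[
\sum_{x}h_n(x)+\sum_{x\notin\Omega}\nu_n(x)\le\sum_x h_n(x)\Delta\psi(x)+\sum_x\psi(x)\nu_n(x)=\psi(o).
\]
Thus $h=\lim h_n$ is finite, $\nu=\one_o-\Delta h$ is non-negative and vanishes on $\Omega$, and
\[
\sum_x h(x)+\sum_x\nu(x)\le\psi(o)<1.
\]

Put $\iota(x,y)=(h(x)-h(y))_+$ for $x\sim y$. By the definition of $\nu$,
\[
q(x):=\nu(x)+\sum_{y\sim x}\iota(x,y)=\one_o(x)+\sum_{y\sim x}\iota(y,x).
\]
Start a Markov chain at $o$ which moves from $x$ to $y$ with probability $\iota(x,y)/q(x)$ and is killed at $x$ with probability $\nu(x)/q(x)$. It only visits vertices with $q>0$. Let $q_n(x)$ be the expected number of visits to $x$ up to time $n$. Then $q_0=\one_o$ and
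\[
q_{n+1}(y)=\one_o(y)+\sum_{x\sim y,\ q(x)>0}\frac{q_n(x)}{q(x)}\,\iota(x,y),
\]
so $q_n\le q$ by induction. Hence the chain steps from $x$ to $y$ with probability at most $\iota(x,y)$, and it is killed with probability at most $\sum\nu\le\psi(o)$. Conditioning on survival gives (3) with $g=h/(1-\psi(o))$.

$(3)\Rightarrow(2)$. The path is infinite and visits no vertex twice, so $\theta$ is a unit flow from $o$.

$(2)\Rightarrow(1)$. Let $\theta$ be a unit flow from $o$, let $g\geq 0$ be summable and satisfy \eqref{descent}, and put $\lambda=1/(2\|g\|_1)$. For symmetric edge weights $a_{x,y}\in[0,1]$ write $\Delta_af(x)=\sum_{y\sim x}a_{x,y}(f(x)-f(y))$. Let $w_n^a$ solve $(\Delta_a+\lambda)w=\lambda$ on $B_n$ and vanish elsewhere. By the maximum principle, $0\le w_n^a\le w_{n+1}^a\le1$. In particular, $\Delta_aw_n^a\le\lambda$ on all of $G$.

By \eqref{descent}, we can choose the weights so that $a_{x,y}(g(x)-g(y))=\theta(x,y)-\theta(y,x)$. Then $\Delta_ag=\one_o$ and, for every $n$,
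\[
w_n^a(o)=\sum_x w_n^a(x)\Delta_ag(x)=\sum_x g(x)\Delta_aw_n^a(x)\le\frac12.
\]

We now round the weights, using a familiar fact from circuit theory. As a function of one weight $t=a_{x,y}$, the matrix of $\Delta_a+\lambda$ on $B_n$ is $A+tzz^\top$, where $A$ is positive definite and $z$ is the restriction of $\one_x-\one_y$ to $B_n$. The Sherman--Morrison formula
\[
(A+tzz^\top)^{-1}=A^{-1}-\frac{t}{1+t\,z^\top A^{-1}z}\,A^{-1}zz^\top A^{-1}
\]
shows that $w_n^a(o)$ is a monotone function of $t$. Only finitely many weights affect $w_n^a(o)$, and we may replace them one at a time by $0$ or $1$ without increasing it. So the set $F_n$ of $\{0,1\}$-valued weights with $w_n^a(o)\le1/2$ is non-empty. These sets are compact in the product topology and decrease with $n$, so they have a common element $a$.

For this $a$, the function $u=1-\lim_nw_n^a$ satisfies $0\le u\le1$, $u(o)\ge1/2$ and $(\Delta_a+\lambda)u=0$. Consider the component of $o$ formed by the edges of weight $1$. It is infinite, since $u$ cannot attain a positive maximum on it, and it is stochastically incomplete by Theorem \ref{equiv}.
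\end{proof}

\section{Reduction to Spherically Symmetric Graphs}

We now come to the main result.

\begin{thm}\label{main}
Suppose that $G$ is stochastically incomplete, or merely has a stochastically incomplete subgraph, and let $x_0$ be any vertex. Then there is a spherically symmetric graph $G^*$ with
\[
\sum_{r=0}^\infty\frac{V^*(r)}{k^*_+(r)S^*(r)}<\infty
\]
whose profile satisfies, for every $r\ge0$,
\[
S^*(r)\le S(r),\quad E^*(r)\le E(r),\quad k^*_\pm(r)\le K_\pm(r),\quad C^*(r)\le C(r).
\]
\end{thm}

We first find real numbers which play the roles of $S^*$ and $E^*$, and then round them. For a sequence $s$ we always write $v(r)=s(0)+\dots+s(r)$.

\begin{defn}
A pair $(s,b)$ of real sequences is \emph{explosive} if $s(r)\ge1$ and $0<b(r)\le s(r)s(r+1)$ for all $r\ge0$, and $\sum_r v(r)/b(r)<\infty$.
\end{defn}

\begin{prop}\label{entropy}
If $G$ has a stochastically incomplete subgraph, then there is an explosive pair $(s,b)$ such that, for all $r\ge0$,
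\begin{gather}
s(r)\le S(r),\qquad b(r)\le\min\big\{E(r),\,K_+(r)s(r),\,K_-(r+1)s(r+1)\big\},\label{bounds}\\
\sum_{j\ge r}\frac1{b(j)}\ge\frac1{C(r)}.\label{resistance}
\end{gather}
\end{prop}

\begin{proof}
For a positive random variable $\xi$ with finitely many values, let $\MM\xi=\exp(\EE\log\xi)$ be its geometric mean. It is monotone and multiplicative, and Jensen's inequality gives $1/\EE(1/\xi)\le\MM\xi\le\EE\xi$. Applying the upper bound to $\xi/(\xi+\eta)$ and $\eta/(\xi+\eta)$ and adding, we get
\begin{equation}\label{super}
\MM(\xi+\eta)\ge\MM\xi+\MM\eta.
\end{equation}
For a random element $W$ of a finite set $F$, with law $\pi_W$, let $\NN(W)=\MM(1/\pi_W(W))\ge1$. This is the exponential of the entropy of $W$. If $f\ge0$ on $F$ and $f(W)>0$ almost surely, then
\begin{equation}\label{gibbs}
\NN(W)\,\MM f(W)=\MM\frac{f(W)}{\pi_W(W)}\le\EE\frac{f(W)}{\pi_W(W)}\le\sum_{w\in F}f(w).
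\end{equation}

Take $g$, $o$ and $(X_n)$ from Theorem \ref{flows}(3), and choose $r_0\geq 1$ with $o\in B_{r_0-1}$. For $r\ge r_0-1$, let $Y_r$ be the last vertex of the path in $B_r$ and let $Z_{r+1}$ be the next vertex. Then $Y_r\in S_r$, $Z_{r+1}\in S_{r+1}$ and
\[
g(Y_r)>g(Z_{r+1})\ge g(Y_{r+1})>0.
\]
For $r\ge r_0$ put
\[
s(r)=\max\{\NN(Y_r),\NN(Z_r)\},\qquad\gamma(r)=\MM g(Y_r).
\]
Apply \eqref{gibbs} to $Y_r$ and to $Z_r$. The choice $f=1$ gives $s(r)\le S(r)$, and $f=g$ gives
\begin{equation}\label{mass}
s(r)\gamma(r)\le\sum_{x\in S_r}g(x).
\end{equation}
In particular, $\gamma(r)\to0$.

Next, consider the random edge $W=(Y_r,Z_{r+1})$. Since $\pi_W\le\theta$, it follows from \eqref{descent} that $g(Y_r)\ge\pi_W(W)+g(Y_{r+1})$. By \eqref{super},
\[
\frac1{b(r)}:=\gamma(r)-\gamma(r+1)\ge\frac1{\NN(W)}.
\]
Apply \eqref{gibbs} on the set of edges $(x,y)$ from $S_r$ to $S_{r+1}$, with $f(x,y)$ equal in turn to $1$, $\pi_{Y_r}(x)$, $\pi_{Z_{r+1}}(y)$ and $\pi_{Y_r}(x)\pi_{Z_{r+1}}(y)$. The sums of these functions are at most $E(r)$, $K_+(r)$, $K_-(r+1)$ and $1$, the last because there are no multiple edges. Hence $\NN(W)$, and with it $b(r)$, is bounded by each of
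\[
E(r),\qquad K_+(r)s(r),\qquad K_-(r+1)s(r+1),\qquad s(r)s(r+1).
\]

Now let $\varphi$ be finitely supported and equal to $1$ on $B_r$. Along the part of the path which starts at $Y_r$, the function $\varphi$ goes from $1$ to $0$, while $g$ decreases by at most $g(Y_r)$. By the Cauchy--Schwarz inequality,
\[
\frac1{g(Y_r)}\le\sum_{n\ge0}\frac{(\varphi(X_n)-\varphi(X_{n+1}))^2}{g(X_n)-g(X_{n+1})}.
\]
By \eqref{descent}, the expectation of the right side is at most $Q(\varphi)$. Therefore, as in \cite[Section 3]{GHHS26},
\begin{equation}\label{capest}
\EE\big(1/g(Y_r)\big)\le C(r).
\end{equation}
It follows that $C$ is positive and that $\sum_{j\ge r}1/b(j)=\gamma(r)\ge1/C(r)$.

Finally, for $r<r_0$ put $s(r)=1$ and $b(r)=\min\{1,C(0)\}$. All the required inequalities then hold for these $r$ as well. The series
\[
\sum_r\frac{v(r)}{b(r)}=\sum_rs(r)\sum_{j\ge r}\frac1{b(j)}
\]
converges by \eqref{mass}, since $g$ is summable.
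\end{proof}

\begin{lem}\label{rounding}
Let $(s,b)$ be an explosive pair. For every sufficiently large $n$ there is a stochastically incomplete spherically symmetric graph $G^*$ such that $S^*(r)=1$ for $r\le n$ and, for $r\ge n$,
\[
S^*(r)\le s(r),\qquad k^*_+(r)\le\frac{b(r)}{s(r)},\qquad k^*_-(r+1)\le\max\Big\{1,\frac{b(r)}{s(r+1)}\Big\}.
\]
In particular, $E^*(r)\le b(r)$ for $r\ge n$.
\end{lem}

\begin{proof}
Let $t_r=v(r)/b(r)$ and take $n$ so large that $t_r\le1/8$ for $r\ge n$. For $a\ge1$, let $[a]$ be the largest power of two not exceeding $a$. Put $S^*(r)=1$ for $r\le n$. For $r\ge n$ we have $b(r)/s(r)\ge1/t_r\ge8$, and we define
\[
k(r)=\Big[\frac{b(r)}{2s(r)}\Big],\qquad S^*(r+1)=\min\big\{[s(r+1)],\ k(r)S^*(r)\big\}.
\]
All these numbers are powers of two. Since $b(r)\le s(r)s(r+1)$, we have $k(r)\le[s(r+1)]$, and so
\[
k(r)\le S^*(r+1)\le k(r)S^*(r).
\]

Take disjoint sets $S_r^*$ with $S^*(r)$ elements, each numbered starting from $0$. Join $S_0^*,\dots,S_n^*$ by a path. For $r\ge n$ and $0\le j<k(r)S^*(r)$, join vertex $\lfloor j/k(r)\rfloor$ of $S_r^*$ to vertex $j\bmod S^*(r+1)$ of $S^*_{r+1}$. No edge is repeated, because $k(r)\le S^*(r+1)$. As $S^*(r+1)$ divides $k(r)S^*(r)$, the graph is spherically symmetric, with spheres $S_r^*$ and
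\[
k_+^*(r)=k(r),\qquad k_-^*(r+1)=\frac{k(r)S^*(r)}{S^*(r+1)}.
\]
The last number is either $1$ or equal to $k(r)S^*(r)/[s(r+1)]\le b(r)/s(r+1)$. This proves the stated bounds.

By Theorem \ref{woj}, it remains to show that $t_r^*=V^*(r)/(k(r)S^*(r))$ is summable. Let $r>n$, and note that $V^*(r)\le v(r)$ and $k(r)\ge b(r)/(4s(r))$. If $S^*(r)=[s(r)]$, then $t_r^*\le8t_r$. Otherwise $S^*(r)=k(r-1)S^*(r-1)$, and
\[
t_r^*=\frac{1+t^*_{r-1}}{k(r)}\le4t_r(1+t_{r-1}^*).
\]
In both cases $t_r^*\le8t_r+\frac12t^*_{r-1}$, so $\sum t_r^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(s,b)$ be given by Proposition \ref{entropy}. By \eqref{resistance}, $C(0)>0$ and $C(r_1)\ge1$ for some $r_1$. Apply Lemma \ref{rounding} with $n\ge r_1+1/C(0)$.

For $r\ge n$, the bounds on $S^*(r)$, $E^*(r)$, $k_+^*(r)$ and $k_-^*(r+1)$ follow from \eqref{bounds}, while \eqref{NW} and \eqref{resistance} give $1/C^*(r)\ge\sum_{j\ge r}1/b(j)\ge1/C(r)$.

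For $r<n$, the first four of these quantities equal $1$, the least possible value, and $k_-^*(0)=K_-(0)=0$. Moreover, $C^*(r)\le1/(n-r)$ by \eqref{NW}. This is at most $1\le C(r)$ if $r\ge r_1$, and at most $C(0)\le C(r)$ if $r<r_1$.
\end{proof}

\section{Growth of Stochastically Incomplete Graphs}

\subsection{Volume, Capacity and Boundary}
Questions about upper bounds on the profile are now questions about sequences. To answer them we need an inequality of Hardy type, which is proved by a standard use of the Cauchy--Schwarz inequality.

\begin{lem}\label{hardy}
Let $s$ be a positive sequence and put $\sigma_r=\sqrt{s(r-1)s(r)}$ for $r\geq 1$. If $D=\sum_{r\ge0}v(r)/\sigma_{r+1}^2$ is finite, then so are $\sum_{r\ge1}r/\sigma_r$ and $\sum_{r\ge1}r^2/v(r)$.
\end{lem}

\begin{proof}
Let $A_n=\sum_{r=1}^nr/\sigma_r$. Since $\sigma_1+\dots+\sigma_r\le v(r)$, we have
\[
\frac{r^2(r+1)^2}4=\Big(\sum_{i=1}^ri\Big)^2\le v(r)\sum_{i=1}^r\frac{i^2}{\sigma_i}.
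\]
Therefore,
\[
\sum_{r=1}^n\frac{r^2}{v(r)}\le4\sum_{i=1}^n\frac{i^2}{\sigma_i}\sum_{r\ge i}\frac1{(r+1)^2}\le4A_n.
\]
On the other hand,
\[
A_n\le\frac1{\sigma_1}+2\sum_{r=1}^n\frac r{\sigma_{r+1}}\le\frac1{\sigma_1}+2\Big(D\sum_{r=1}^n\frac{r^2}{v(r)}\Big)^{1/2}\le\frac1{\sigma_1}+4\sqrt{DA_n}.
\]
Hence $A_n$ is bounded, and both claims follow.
\end{proof}

\begin{thm}\label{tests}
Let $f$ be a positive sequence, assumed non-decreasing in \textup{(i)} and \textup{(ii)}.
\begin{enumerate}
\item[(i)] All graphs with $V(r)\le f(r)$ for large $r$ are stochastically complete if and only if
\[ \sum_{r=1}^\infty\frac{r^2}{f(r)}=\infty. \]
\item[(ii)] All graphs with $C(r)\le f(r)$ for large $r$ are stochastically complete if and only if
\[ \sum_{r=1}^\infty\Big(\frac r{f(r)}\Big)^{1/2}=\infty. \]
\item[(iii)] All graphs with $E(r)\le f(r)$ for large $r$ are stochastically complete if and only if
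\[ \sum_{r=1}^\infty\Big(r\sum_{j\ge r}\frac1{f(j)}\Big)^{1/2}=\infty. \]
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be stochastically incomplete and take $(s,b)$ from Proposition \ref{entropy}. Since $b(r)\le s(r)s(r+1)$, Lemma \ref{hardy} applies. As $v\le V$, we get $\sum r^2/V(r)<\infty$. Put $R(r)=\sum_{j\ge r}1/b(j)$. Then $\sum s(r)R(r)=\sum v(r)/b(r)<\infty$. Since $R$ decreases and $2\sigma_r\le s(r-1)+s(r)$, also $\sum\sigma_rR(r)<\infty$. By \eqref{NW}, \eqref{resistance} and the Cauchy--Schwarz inequality,
\[
\sum_{r\geq 1}\Big(r\sum_{j\ge r}\frac1{E(j)}\Big)^{1/2}\le\sum_{r\geq 1}\Big(\frac r{C(r)}\Big)^{1/2}\le\Big(\sum_{r\geq 1}\frac r{\sigma_r}\Big)^{1/2}\Big(\sum_{r\geq 1}\sigma_rR(r)\Big)^{1/2}<\infty.
\]
This shows that divergence is sufficient in all three cases.

Suppose now that the series in (i) converges, and define $a(r)$ by
\[
\frac1{a(r)}=2\sum_{i\ge\lfloor r/2\rfloor}\frac1{f(i)}.
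\]
The sequence $a$ is non-decreasing and unbounded. The terms with $i\le r$ show that $(r+1)a(r)\le f(r)$, and changing the order of summation shows that $\sum r/a(r)<\infty$. By \eqref{monotone}, the anti-tree with $S(r)=\max\{1,\lfloor a(r)\rfloor\}$ for $r\geq 1$ is stochastically incomplete. It satisfies $V(r)\le(r+1)S(r)\le f(r)$ for large $r$.

Finally, suppose that the series in (ii) or (iii) converges. Put $R(r)=1/f(r)$ in the first case and $R(r)=\sum_{j\ge r}1/f(j)$ in the second. Then $R$ is positive and non-increasing, and $\sum\sqrt{rR(r)}<\infty$, so also $\sum R(r)<\infty$. Define
\[
s(r)=1+\sqrt{\frac r{R(r)}},\qquad\frac1{b(r)}=R(r)-R(r+1)+\frac1{s(r)s(r+1)}.
\]
As $s$ is non-decreasing, \eqref{monotone} gives
\[
\sum_r\frac{v(r)}{b(r)}\le\sum_rs(r)R(r)+\sum_r\frac r{s(r)}\le\sum_rR(r)+2\sum_r\sqrt{rR(r)}<\infty.
\]
So $(s,b)$ is explosive, and Lemma \ref{rounding} yields an incomplete graph with $1/E^*(r)\ge R(r)-R(r+1)$ for large $r$. In case (iii) this says that $E^*(r)\le f(r)$. In case (ii) it gives $C^*(r)\le f(r)$ by \eqref{NW}.
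\end{proof}

\begin{ex}
Each of the bounds
\[
V(r)\le cr^3\log r,\qquad C(r)\le cr^3\log^2r,\qquad E(r)\le cr^4\log^2r
\]
for large $r$ implies stochastic completeness, and none of the exponents can be raised. It is also enough that $V(n)\le cn^3$ for infinitely many $n$, however sparse. Indeed, for each such $n$ the radii $n/2\le r\le n$ contribute at least $1/(8c)$ to $\sum r^2/V(r)$.
\end{ex}

\subsection{Sphere Sizes}
One might guess that the anti-tree is the first graph to become incomplete among those with given sphere sizes. The correct statement is that one has to consider all anti-trees which fit inside the spheres.

\begin{thm}\label{spheres}
Let $S(r)$ be positive integers with $S(0)=1$. There is a stochastically incomplete graph with exactly these sphere sizes if and only if
\begin{equation}\label{subanti}
\sum_{r=0}^\infty\frac{s(0)+\dots+s(r)}{s(r)s(r+1)}<\infty
\end{equation}
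for some real sequence with $1\le s(r)\le S(r)$. If $S$ is non-decreasing, this is equivalent to $\sum r/S(r)<\infty$.
\end{thm}

\begin{proof}
Necessity is contained in Proposition \ref{entropy}. Conversely, assume \eqref{subanti}. The term of index $r$ is at least $1/s(r+1)$, so there is $n\ge1$ with $s(r)\ge2$ for $r\ge n$. Take disjoint sets $S_r$ with $S(r)$ elements and choose $x_r\in S_r$. For $r\ge n$, choose $A_r\subset S_r\setminus\{x_r\}$ with $\lceil s(r)\rceil-1$ elements, a number between $s(r)/2$ and $s(r)$. Join every vertex of $A_r$ to every vertex of $A_{r+1}$. Then, for each $r\geq 0$, join $x_r$ to all vertices of $S_{r+1}$ which do not yet have a neighbor in $S_r$.

The spheres about $x_0$ in this graph are the sets $S_r$. The vertex $x_{n-1}$ and the sets $A_r$ form an anti-tree, which is incomplete by \eqref{subanti} and Theorem \ref{woj}. It meets the rest of the graph only at $x_{n-1}$, so the whole graph is incomplete by Remark \ref{glue}.

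The last statement follows from \eqref{monotone} with $s=S$ and from Lemma \ref{hardy}, as $\sigma_r\le S(r)$ when $S$ is non-decreasing.
\end{proof}

\subsection{Parabolicity}
For $p>1$, a graph is \emph{$p$-parabolic} if, for every finite set $A$, the infimum of $\sum_{\{x,y\}:\,x\sim y}|\varphi(x)-\varphi(y)|^p$ over finitely supported $\varphi$ equal to $1$ on $A$ is zero. This property becomes weaker as $p$ increases; see \cite{AFS25}. For $p=2$ it is recurrence, which is well known to imply stochastic completeness. We now find the full range of exponents for this implication.

\begin{thm}\label{ppar}
A graph which is $p$-parabolic for some $p<5$ is stochastically complete. There is a $5$-parabolic graph which is stochastically incomplete.
\end{thm}

\begin{proof}
Let $G$ be incomplete and take $g$, $o$, $(X_n)$ and $\theta$ from Theorem \ref{flows}(3). Let $0<\epsilon\le\|g\|_\infty$. Denote by $\Theta(\epsilon)$ the sum of $\theta(x,y)$ over the pairs with $\epsilon/2<g(x)-g(y)\le\epsilon$. For $i\geq 0$, let $\Theta_i$ be the part of this sum for which $i\epsilon\le g(y)<(i+1)\epsilon$.

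Since $g(X_n)$ decreases, the path makes at most two of the steps counted in $\Theta_i$, so $\Theta_i\le2$. By \eqref{descent}, we also have $\Theta_i\le\epsilon n_i^2$, where $n_i$ is the number of vertices with $i\epsilon\le g<(i+2)\epsilon$. Hence $\Theta_i\le\sqrt{2\epsilon}\,n_i$. For an integer $l\ge1$ we have $\sum_{i\ge l}n_i\le2\|g\|_1/(l\epsilon)$. Choosing $l=\lceil\epsilon^{-1/4}\rceil$, we obtain
\[
\Theta(\epsilon)\le2l+\frac{2\sqrt2\,\|g\|_1}{l\sqrt\epsilon}\le c\,\epsilon^{-1/4}
\]
with $c$ independent of $\epsilon$.

Let $1<p<5$, so that $p'=p/(p-1)>5/4$. With $\epsilon_k=2^{-k}\|g\|_\infty$, \eqref{descent} gives
\[
\sum_{x,y}\theta(x,y)^{p'}\le\sum_{k\ge0}\epsilon_k^{p'-1}\Theta(\epsilon_k)<\infty.
\]
If $\varphi$ is finitely supported and $\varphi(o)=1$, then
\[
1\le\EE\sum_n|\varphi(X_n)-\varphi(X_{n+1})|=\sum_{x,y}\theta(x,y)|\varphi(x)-\varphi(y)|.
\]
By H\"older's inequality, $G$ is not $p$-parabolic.

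For the second statement, take the anti-tree with $S(r)=\lceil(r+1)^2\log^2(r+2)\rceil$. It is incomplete by \eqref{monotone}, and $\sum E(r)^{-1/4}=\infty$. Let $\varphi$ be the radial function which falls from $1$ on $B_r$ to $0$ outside $B_n$ by steps proportional to $E(j)^{-1/4}$, $r\le j\le n$. Its $5$-energy is $\big(\sum_{j=r}^nE(j)^{-1/4}\big)^{-4}$, which tends to zero as $n\to\infty$.
\end{proof}

There is a similar result for vertices in place of edges. Its hypothesis is parabolicity with respect to vertex extremal length, as studied by Z.-X.~He and O.~Schramm \cite{HS95}.

\begin{thm}\label{vpar}
Suppose that there is a non-negative $\omega\in\ell^2(G)$ whose sum along every infinite path of distinct vertices is infinite. Then $G$ is stochastically complete. This is false with $\ell^p$ in place of $\ell^2$ for every $p>2$.
\end{thm}

\begin{proof}
Let $G$ be incomplete, keep the notation above, and let $P(y)$ be the probability that the path visits $y$. For $y\ne o$ we have $P(y)=\sum_x\theta(x,y)$, and so
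\[
P(y)^2\le2\sum_x\theta(x,y)\sum_{x':\,g(x')\ge g(x)}\theta(x',y).
\]
By \eqref{descent}, $\theta(x,y)$ is at most $g(x)$ and vanishes unless $g(y)<g(x)$. Therefore,
\[
\sum_{y\ne o}P(y)^2\le2\sum_xg(x)\sum_{x',y:\ g(x')\ge g(x)>g(y)}\theta(x',y)\le2\|g\|_1,
\]
because $g(X_n)$ passes below the level $g(x)$ at most once. Thus $\EE\sum_n\omega(X_n)=\sum_y\omega(y)P(y)$ is finite for every non-negative $\omega\in\ell^2(G)$, which proves the first claim.

For the second, take the anti-tree with $S(2j)=\lceil(j+1)\log^2(j+2)\rceil$ and $S(2j+1)=2^j$. As $V(2j+1)\le c2^j$, the series \eqref{series} is at most a constant times $\sum_j1/S(2j)<\infty$. The function equal to $1/(j+1)$ on $S_{2j}$ and to zero on the odd spheres lies in $\ell^p$ for all $p>2$, and its sum along every infinite path of distinct vertices diverges.
\end{proof}

\section{Concluding Remarks}

\subsection{Graphs with the Same Profile}
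Theorems \ref{main} and \ref{woj} decide which upper bounds on the profile force stochastic completeness. They do not decide whether a given graph without symmetry is complete, and no statement about the profile can.

To see this, start with the tree in which each vertex at distance $r$ from the root has $(r+1)^2$ children, and form $T_j$ by attaching $j(r+1)$ new vertices of valence one to each such vertex. By \cite[Theorem 4.4]{Woj11}, $T_j$ is incomplete if and only if $\sum_r(j(r+1)+1)/(r+1)^2<\infty$, that is, only for $j=0$. Glue $T_1,T_1,T_2$ at their roots, and do the same with $T_0,T_2,T_2$. The two graphs have the same $S$, $E$ and $K_\pm$. They also have the same $C$, as the attached vertices do not affect the capacity of balls. By Remark \ref{glue}, the first graph is complete and the second is not.

\subsection{Intrinsic Metrics}\label{intrinsic}
For our graphs, the criteria of \cite{Fol14,HKS20,GHHS26} are contained in the following result \cite[Theorem 4.4]{DHLZ26}. A graph is stochastically complete if there is a function $\rho\ge0$ with finite sublevel sets such that
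\begin{equation}\label{adapted}
L:=\sup_x\sum_{y\sim x}\min\{1,|\rho(x)-\rho(y)|^2\}<\infty
\end{equation}
and
\begin{equation}\label{logcap}
\int_1^\infty\frac{t\,dt}{\log(e+\capa\{\rho<t\})}=\infty.
\end{equation}
This result also covers weighted graphs and many graphs of exponential growth, which Theorem \ref{tests} does not. For regular bounds such as $V(r)\le cr^3\log r$, it can be used to recover the conclusion of Theorem \ref{tests}(i). We show by two examples that it does not imply Theorem \ref{tests}.

Let $\rho$ satisfy \eqref{adapted} on an anti-tree. Choose $U_r\in S_r$ independently and uniformly, and put $\delta_r=\min\{1,|\rho(U_r)-\rho(U_{r+1})|\}$. Conditioning on $U_r$ or on $U_{r+1}$ gives
\begin{equation}\label{increments}
(\EE\delta_r)^2\le\EE\delta_r^2\le\frac L{\max\{S(r),S(r+1)\}}.
\end{equation}

First, let $S(r)=\lceil(r+1)^{3/2}\rceil$ for even $r$ and $S(r)=\lceil(r+1)^{5/2}\rceil$ for odd $r$. Then $E(r)\le cr^4$ and $C(r)\le cr^3$ for $r\geq 1$, so (ii) and (iii) of Theorem \ref{tests} apply. By \eqref{increments}, $\sum\delta_r<\infty$ almost surely, so $\rho$ is bounded along an infinite path. Thus no function with finite sublevel sets satisfies \eqref{adapted}, on this graph or on any graph containing it.

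Second, let $n_{-1}=0$ and $n_k=2^{2^k}$ for $k\geq 0$, and put $S(r)=n_k^2$ for $n_{k-1}<r\le n_k$. Then $V(n_k)\le n_k^3+1$, so Theorem \ref{tests}(i) applies. By \eqref{increments}, $\sum\EE\delta_r^2<\infty$, so almost surely $\delta_r=1$ for only finitely many $r$. Hence there is a constant $c$ such that, with probability at least $3/4$, we have $\rho(U_r)\le c+\sum_{j<r}\delta_j$ for all $r$. Also, $\EE\sum_{j<n_k}\delta_j\le\sqrt L\,(k+1)$. By Markov's inequality, there is a constant $c'$ such that the set $A_k=\{\rho<c'(k+1)\}$ contains at least half of $S_{n_k}$ for every $k$. If these sets are finite, averaging test functions over spheres gives
\[
\capa(A_k)\ge\frac14\Big(\sum_{j\ge n_k}\frac1{E(j)}\Big)^{-1}\ge\frac14\Big(\sum_{l>k}\frac1{n_l}\Big)^{-1}\ge\frac{n_k}4.
\]
Since $\sum_k(k+1)/\log n_k<\infty$, condition \eqref{logcap} fails for every admissible $\rho$.

\end{document}
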